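\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\emb}{\mathbb{E}^{\mathrm{emb}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{Fixed Points of Random Permutations from Free Products:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
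\maketitle

\begin{abstract}
Let $\Gamma$ be a free product of finite, free and hyperbolic surface groups, and let $\gamma\in\Gamma$ have infinite order. Puder and Zimhoni proved that the expected number of fixed points of $\gamma$ in a uniformly random action of $\Gamma$ on $N$ points tends to the number of subgroups of Euler characteristic zero that contain $\gamma$. Their proof rests on the long analysis of surface groups by Magee and Puder.

We give a short proof, with the same error term, which treats surface groups from scratch. We cut the surface along closed geodesics, expand in characters, and apply the Cauchy--Schwarz inequality at each crossing with weights given by the angles. By Gauss--Bonnet, a face $F$ carrying a representation of dimension $d$ then costs a factor $d^{-\area(F)/2\pi}$. The same argument yields the limit distribution and the asymptotic expansion, and it does not use orientability.
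\end{abstract}

\section{Introduction}

Consider the commutator of two independent random permutations $\alpha,\beta\in S_N$. If both are uniform, its expected number of fixed points tends to $1$. If they are uniform subject to $\alpha^2=\beta^3=1$, the limit is $2$. The extra fixed point is due to the infinite dihedral subgroup $\langle x,yxy^{-1}\rangle$ of $\langle x,y\mid x^2,y^3\rangle$, which contains $[x,y]$. Puder and Zimhoni \cite{PZ} found the general rule behind this example. The purpose of this paper is to prove their rule in a few pages.

\begin{assumption}\label{ass}
The group $\Gamma=G_1*\dots*G_k$ is a free product in which every factor is a finite group, a finitely generated free group, or the fundamental group of a closed hyperbolic surface. The least common multiple of the orders of the finite factors is denoted by $m$, with $m=1$ if there are none.
\end{assumption}

The surfaces in \cite{PZ} are orientable. Here they need not be.

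\subsection{Fixed points and subgroups of Euler characteristic zero}

Let $\varphi\in\Hom(\Gamma,S_N)$ be uniformly random, and write $\fix_\gamma(N)$ for the number of fixed points of $\varphi(\gamma)$. Put
\[
\HH_\gamma=\{H\le\Gamma \mid \gamma\in H,\ \text{and } H\cong\Z \text{ or } H\cong C_2*C_2\}.
\]
By the Kurosh subgroup theorem and the rule $\chi(A*B)=\chi(A)+\chi(B)-1$, these are exactly the subgroups of rational Euler characteristic zero that contain $\gamma$. The main theorem is \cite[Thm.~1.4]{PZ}.

\begin{thm}\label{thm:mean}
If $\gamma\in\Gamma$ has infinite order, then $\HH_\gamma$ is finite and
\[
\E[\fix_\gamma(N)]=|\HH_\gamma|+O(N^{-1/m}).
\]
\end{thm}

Our proof handles all moments at once, so it also gives \cite[Thm.~1.5]{PZ}.

\begin{thm}\label{thm:dist}
Let $\gamma\in\Gamma$ have infinite order, and let $H_1,\dots,H_t$ represent the conjugacy classes of subgroups that meet $\HH_\gamma$. Let $\alpha_i$ be the number of conjugates of $H_i$ in $\HH_\gamma$, and let $\beta_i=[N_\Gamma(H_i):H_i]$. Then $\fix_\gamma(N)$ converges in distribution to $\sum_i\alpha_i\beta_iP_i$, where the $P_i$ are independent and $P_i$ is Poisson with mean $1/\beta_i$.
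\end{thm}

A short supplement gives \cite[Thm.~1.13]{PZ}.

\begin{thm}\label{thm:exp}
For every $\gamma\in\Gamma$ there are rational numbers $a_j$, $j\ge -m$, such that for every $J\ge0$,
\[
\E[\fix_\gamma(N)]=\sum_{-m\le j<J}a_jN^{-j/m}+O(N^{-J/m}).
\]
\end{thm}

\subsection{Overview of the paper}

\subsubsection*{Outline of the proof}

The hard case is a single surface group. Draw the closed geodesic of $\gamma$, and add closed geodesics until the surface is cut into polygons. A random homomorphism is obtained by placing uniform permutations on the edges and conditioning every face to have trivial boundary product. Expanding this condition in characters gives a sum over assignments of an irreducible representation to each face. Lemma~\ref{lem:area} bounds every term of the sum, and shows that only the trivial and sign representations matter. These terms do not feel the conditioning. Without conditioning, a primitive geodesic reads a uniform permutation, since it uses each of its edges once.

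If $\gamma$ is not conjugate into a factor, we sum over the quotients of a cycle that spells $\gamma$. Every vertex of a quotient meets at least two factors. This makes crude bounds for the factors sufficient, and the only quotients that survive are the $2$-regular ones. They correspond to the groups of symmetries of the axis of $\gamma$ that contain $\gamma$, and these groups form $\HH_\gamma$.

Apart from textbook material, Theorems~\ref{thm:mean} and~\ref{thm:dist} use one outside result: the Liebeck--Shalev estimate for character degrees, (F3) in Section~\ref{sec:surface}. Theorem~\ref{thm:exp} also uses a theorem of M\"uller on finite groups. Nothing from \cite{PZ,MP22,MP23} is assumed. We bypass the estimate for embeddings of arbitrary sub-covers \cite[Thm.~2.6]{PZ}, and do not reprove it.

\subsubsection*{Paper organization and notation}

Section~\ref{sec:graphs} introduces labeled graphs, Section~\ref{sec:factors} treats the three types of factors, and Section~\ref{sec:product} combines them. The theorems are deduced in Section~\ref{sec:final}.

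Permutations act on $[N]=\{1,\dots,N\}$ on the right, and $(N)_n=N(N-1)\cdots(N-n+1)$. For a subgroup $K$, the number of common fixed points of $\varphi(K)$ is $\fix_K$. We take $N$ large, implied constants do not depend on $N$, and $1/|K|=0$ when $K$ is infinite. We discard trivial factors of $\Gamma$ and split the free factors into copies of $\Z$.

\subsection{Related works}

\subsubsection*{Earlier proofs}

Nica \cite{Nica} treated free groups. Summation over quotients goes back to his paper and to Linial and Puder \cite{LP}, and it is also the starting point of \cite{PZ}. Magee and Puder \cite{MP23} treated orientable surface groups, using their theory of core surfaces \cite{MP22} and detailed estimates in Gelfand--Tsetlin bases. The proof in \cite{PZ} combines that work with M\"uller's asymptotics \cite{Mul} and a further study of sub-covers of surfaces.

Magee, Puder and van Handel \cite{MPvH} truncate the character sum for a surface group and show that what remains is a rational function. We use this idea too. Cassidy \cite{Cas} builds on it to give a more accessible proof that $\E[\fix_\gamma(N)]$ is bounded in orientable surface groups. He recovers the limit when the conjugacy class of $\gamma$ has a unique shortest cyclic word. He also reports forthcoming work of Klukowski on Fuchsian groups. We have not seen that work, so we cannot compare methods, and we claim no priority for the non-orientable case.

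\subsubsection*{Gauge theory}

Expanding over representations attached to the faces of a system of curves is a method from two-dimensional Yang--Mills theory, due to Witten \cite[\S2.5]{Wit}. L\'evy \cite{Levy} made the expansion explicit for $U(N)$. Dahlqvist \cite{Dah} used it to truncate the character sum, and bounded the remaining terms through Schur--Weyl duality and Dehn's algorithm. At a simple crossing, the number $\tau_v$ in our Lemma~\ref{lem:area} is a $6j$-symbol, and bounding such symbols by Cauchy--Schwarz is standard; see \cite[\S7.1]{Abd}. The step that appears to be new is to average these bounds with the hyperbolic angles as weights.

\section{Labeled graphs, their quotients and realizations}\label{sec:graphs}

\begin{defn}
A \emph{labeled graph} over a group $G$ is a set $Y$ of vertices together with a set of \emph{arrows} $u\xrightarrow{h}v$. An arrow is a triple $(u,h,v)$ with $u,v\in Y$ and $1\ne h\in G$, and we require that $v\xrightarrow{h^{-1}}u$ be an arrow as well. The graph is \emph{$d$-regular} if exactly $d$ arrows leave each vertex. Every partition of $Y$ defines a \emph{quotient}: identify the vertices in each block, and merge arrows that become equal as triples.
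\end{defn}

Thus a loop labeled by an involution is a single arrow. Different partitions count as different quotients. Labeled graphs are finite, except for the line $L$ in Section~\ref{sec:final}.

A \emph{realization} of $Y$ in $\varphi\colon G\to S_N$ is a map $f\colon Y\to[N]$ with $f(u)\varphi(h)=f(v)$ for every arrow $u\xrightarrow{h}v$. For uniformly random $\varphi$, let $\E_Y(N)$ be the expected number of realizations, and $\emb_Y(N)$ the expected number of injective ones. Sorting realizations by their fibers gives
\begin{equation}\label{eq:quot}
\E_Y(N)=\sum_{Z\text{ quotient of }Y}\emb_Z(N).
\end{equation}
Choose a base vertex in each connected component $D$ of $Y$. Let $K_D\le G$ be the group of elements read along closed walks at that vertex. A realization of $D$ is determined by the image of the base vertex, which can be any common fixed point of $\varphi(K_D)$. Hence
\begin{equation}\label{eq:comp}
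\E_Y(N)=\E\Big[\prod_D\fix_{K_D}\Big].
\end{equation}

\section{The factors of $\Gamma$}\label{sec:factors}

\subsection{Free groups}

\begin{lem}[\cite{Nica,LP}]\label{lem:free}
Let $G$ be free with basis $b_1,\dots,b_s$.
\begin{enumerate}
\item For every labeled graph $Y$ over $G$, the quantity $\E_Y(N)$ agrees for large $N$ with a rational function in $\mathbb{Q}(N)$.
\item Let $\sigma\in S_N$ be uniform and $N\ge qr$. Then $\E[\fix(\sigma^q)^r]$ is the number of $2$-regular quotients of a disjoint union of $r$ cycles of length $q$, each spelling $b_1^q$.
\end{enumerate}
\end{lem}

\begin{proof}
Subdivide the arrows so that all labels are of the form $b_j^{\pm1}$, and apply \eqref{eq:quot}. If two arrows with the same label leave one vertex of a quotient $Z$, then $\emb_Z(N)=0$. Otherwise $\emb_Z(N)=(N)_{|Z|}/\prod_j(N)_{n_j}$, where $n_j$ is the number of arrows labeled $b_j$. In the second statement both labels $b_1^{\pm1}$ leave every vertex. So the quotients that contribute are the $2$-regular ones, and these have $n_1=|Z|$.
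\end{proof}

\subsection{Finite groups}

\begin{prop}\label{prop:finite}
Let $G$ be a finite group of order $\mu\ge2$, and let $K_1,\dots,K_s\le G$. Then
\[
\E\Big[\prod_j\fix_{K_j}\Big]=N^{\sum_j1/|K_j|}\big(1+O(N^{-1/\mu})\big).
\]
\end{prop}

\begin{proof}
For any $G$-set with $n$ points, the expected number of equivariant injections into $[N]$ is
\begin{equation}\label{eq:R}
R_n(N):=(N)_n\frac{|\Hom(G,S_{N-n})|}{|\Hom(G,S_N)|}=R_1(N)R_1(N-1)\cdots R_1(N-n+1).
\end{equation}
The product $\prod_j\fix_{K_j}$ counts the equivariant maps from $\Omega=\bigsqcup_jK_j\backslash G$ to $[N]$. Its expectation is therefore the sum of $R_{|\Omega'|}(N)$ over the quotient $G$-sets $\Omega'$ of $\Omega$. Put $t=N^{1/\mu}$. Since $|\Omega|=\mu\sum_j1/|K_j|$, it suffices to prove that $R_1(N)=t+O(1)$.

Let $X=\fix_G$. Taking a trivial $G$-set gives $R_n(N)=\E[(X)_n]$. Taking $H\backslash G$ shows that $R_{[G:H]}(N)$ is the expected number of points whose stabilizer is exactly $H$. So
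\begin{equation}\label{eq:stab}
\sum_{H\le G}R_{[G:H]}(N)=N.
\end{equation}
In particular $R_\mu(N)\le N$, and $R_{2\mu}(N)=R_\mu(N)R_\mu(N-\mu)\le t^{2\mu}$. As $\max(X-2\mu,0)^{2\mu}\le(X)_{2\mu}$, the $L^{2\mu}$-norm of $X$ is at most $t+2\mu$. Hence $R_n(N)\le\E[X^n]\le(t+2\mu)^n$ for $n\le2\mu$. Using this in \eqref{eq:stab} for all $H\ne1$ gives $\E[X^\mu]\ge R_\mu(N)\ge t^\mu-O(t^{\mu-1})$. By Cauchy--Schwarz,
\[
t+2\mu\ \ge\ \E[X]\ \ge\ \frac{\E[X^\mu]^2}{\E[X^{2\mu-1}]}\ \ge\ t-O(1).\qedhere
\]
\end{proof}

\subsection{Surface groups}\label{sec:surface}

Let $G=\pi_1(\Sigma)$ for a closed hyperbolic surface $\Sigma$, and let $1\ne\gamma\in G$. The stabilizer in $G$ of the axis of $\gamma$ in $\mathbb{H}^2$ is infinite cyclic. Choose its generator $\gamma_0$ so that $\gamma=\gamma_0^q$ with $q\ge1$.

\begin{thm}\label{thm:surface}
Let $\sigma\in S_N$ be uniform. For every $r\ge1$,
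\[
\E[\fix_\gamma(N)^r]=\E[\fix(\sigma^q)^r]+O(N^{-1}).
\]
\end{thm}

For a Young diagram $\lambda\vdash N$, let $\rho_\lambda$ be the corresponding irreducible representation of $S_N$, realized by real orthogonal matrices on a space $U_\lambda$. Its character is $\chi_\lambda$ and its dimension is $d_\lambda$. The first row and the first column of $\lambda$ have lengths $\lambda_1$ and $\lambda_1'$. We use three known facts.
\begin{itemize}
\item[(F1)] \emph{Branching rule.} The representation $U_\lambda\otimes\R^N$ has one irreducible summand for each way of removing a box from $\lambda$ and then adding a box.
\item[(F2)] \emph{Character polynomials} \cite[I.7, Ex.~14]{Mac}. If the part of $\lambda$ below the first row is fixed and $N$ is large, then $\chi_\lambda(\sigma)$ is a fixed polynomial over $\mathbb{Q}$ in finitely many of $\fix(\sigma),\fix(\sigma^2),\dots$.
\item[(F3)] \cite[Prop.~2.5]{LS}, \cite[Prop.~4.2]{Gam}. For a fixed integer $b\ge0$ and a fixed real $s>0$,
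\[
\sum_{\lambda\vdash N:\ \lambda_1,\lambda_1'\le N-b}d_\lambda^{-s}=O(N^{-bs}).
\]
\end{itemize}

\subsubsection*{The geodesic graph}

Let $c_0$ be the primitive closed geodesic of $\gamma_0$. Extend it to a finite family of distinct primitive closed geodesics that cuts $\Sigma$ into convex polygons, called \emph{faces}. For this it suffices to add the geodesics of a filling system of curves, since further geodesics only subdivide the polygons. If $\Sigma$ is non-orientable, project such a system from the orientable double cover.

The union of the family is a graph whose vertices are the crossing points. Any number of strands may cross at a vertex. Each edge is traversed exactly once, by exactly one of the geodesics. Orient the geodesics, and give the edges the same orientation. Let $\EE$ be the set of edges.

For $x\in S_N^{\EE}$ and an edge path $c$, let $x_c$ be the product of the permutations $x_e^{\pm1}$ along $c$. Call $x$ \emph{flat} if $x_{\partial F}=1$ for every face $F$. A flat $x$ defines a homomorphism $\varphi\colon G\to S_N$ on loops at a base vertex, and $x_{c_0}$ is conjugate to $\varphi(\gamma_0)$. Given $\varphi$, the values of $x$ on a spanning tree are arbitrary and determine the rest. So a uniform flat $x$ gives a uniform $\varphi$.

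Let $\bl=(\lambda_F)$ range over the assignments of a diagram with $N$ boxes to each face, and abbreviate $d_F=d_{\lambda_F}$ and so on. Write $\E_x$ for the average over \emph{all} of $S_N^{\EE}$. Since $\sum_\lambda d_\lambda\chi_\lambda$ equals $N!$ at the identity and vanishes elsewhere, every function $f$ on $S_N^{\EE}$ satisfies
\begin{equation}\label{eq:W}
\E_x[f\mid x\text{ flat}]=\frac{\sum_{\bl}W_f(\bl)}{\sum_{\bl}W_1(\bl)},
\qquad\text{where}\quad
W_f(\bl)=\E_x\Big[f(x)\prod_Fd_F\,\chi_F(x_{\partial F})\Big].
\end{equation}

\subsubsection*{The main estimate}

Fix $n\ge1$, and let $\rho_V$ be the permutation representation of $S_N$ on $V=(\R^N)^{\otimes n}$. A \emph{trace function} is a function
\[
f(x)=\prod_{c}\operatorname{tr}\big(\rho_V(x_{e_1})A_{e_1}\,\rho_V(x_{e_2})A_{e_2}\cdots\rho_V(x_{e_s})A_{e_s}\big).
\]
Here $c=e_1\cdots e_s$ runs over the geodesics of the family, and the $A_e$ are real matrices of operator norm at most $1$. For an edge $e$ with faces $F,F'$ on its two sides, possibly equal, let $\nu_e$ be the dimension of the space of invariant vectors in $U_F\otimes U_{F'}\otimes V$.

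\begin{lem}\label{lem:area}
For every trace function $f$ and every $\bl$,
\[
|W_f(\bl)|\le\prod_e\nu_e\cdot\prod_Fd_F^{-\area(F)/2\pi}.
\]
\end{lem}

\begin{proof}
\emph{Averaging over an edge.} Expand all the traces in $W_f(\bl)$ as sums of products of matrix entries. Each corner of a face $F$ then carries an index for $U_F$, and each half-edge carries an index for $V$. The variable $x_e$ occurs in three entries: one from each side of $e$, and one from $f$. Since $\rho_F(x_e^{-1})$ is the transpose of $\rho_F(x_e)$, their product is
\[
\rho_F(x_e)_{ii'}\,\rho_{F'}(x_e)_{jj'}\,\rho_V(x_e)_{aa'},
\]
where $i,j,a$ sit at the tail of $e$ and $i',j',a'$ at its head. Averaging over $x_e$ gives the orthogonal projection onto the invariant vectors. So the average equals $\sum_TT_{ija}T_{i'j'a'}$, where $T$ runs over an orthonormal basis of the $\nu_e$-dimensional invariant space.

Once a tensor $T$ is chosen for every edge, the sum over the indices splits as a product over the vertices. Thus $W_f(\bl)$ is a sum of $\prod_e\nu_e$ terms of the form $\prod_Fd_F\prod_v\tau_v$, with $\tau_v$ as follows.

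Number the half-edges at $v$ cyclically by $1,\dots,2p$, with indices modulo $2p$. Let corner $j$ lie between half-edges $j$ and $j+1$. Denote its angle by $\theta_j$, its representation by $U_j$, and put $d_j=\dim U_j$. Half-edge $j$ carries an invariant unit tensor $T^j\in U_{j-1}\otimes U_j\otimes V$. A geodesic passes straight through $v$, so it joins half-edge $j$ to half-edge $j+p$, through a matrix $B^j$ that is some $A_e$ or its transpose. Then
\[
\tau_v=\sum_{\text{all indices}}\ \prod_{j=1}^{2p}T^j_{i_{j-1}i_ja_j}\prod_{j=1}^{p}B^j_{a_ja_{j+p}}.
\]

\emph{Cutting a vertex in half.} By Schur's lemma,
\begin{equation}\label{eq:schur}
\sum_{i',a}T^j_{i\,i'a}\,T^j_{l\,i'a}=\frac{\delta_{il}}{d_{j-1}},
\end{equation}
because the left side is a matrix of trace $1$ that commutes with the action on $U_{j-1}$. Let $P$ be the contraction of $T^1,\dots,T^p$ over the indices $i_1,\dots,i_{p-1}$. Let $Q$ be the contraction of $T^{p+1},\dots,T^{2p}$ over $i_{p+1},\dots,i_{2p-1}$. Regard both as vectors in $U_{2p}\otimes U_p\otimes V^{\otimes p}$. Applying \eqref{eq:schur} for $j=p,p-1,\dots,2$ gives $\|P\|^2=(d_1\cdots d_{p-1})^{-1}$. In the same way $\|Q\|^2=(d_{p+1}\cdots d_{2p-1})^{-1}$. Each $B^j$ joins one half to the other, so
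\[
|\tau_v|=\big|\big\langle P,(I\otimes I\otimes B^1\otimes\dots\otimes B^p)\,Q\big\rangle\big|\le\|P\|\,\|Q\|.
\]
We may cut through any pair of opposite corners in this way. Therefore
\begin{equation}\label{eq:cut}
|\tau_v|\le(d_sd_{s+p})^{1/2}\prod_{j=1}^{2p}d_j^{-1/2}\qquad(s=1,\dots,p).
\end{equation}

\emph{Weighting by the angles.} We have $\theta_{s+p}=\theta_s$ and $\theta_1+\dots+\theta_p=\pi$. Raise \eqref{eq:cut} to the power $\theta_s/\pi$ and multiply over $s$. This gives
\[
|\tau_v|\le\prod_{j=1}^{2p}d_j^{-(\pi-\theta_j)/2\pi}.
\]
By Gauss--Bonnet, the exterior angles $\pi-\theta$ of a face $F$ add up to $2\pi+\area(F)$. Hence $\prod_Fd_F\prod_v|\tau_v|\le\prod_Fd_F^{-\area(F)/2\pi}$.
\end{proof}

\subsubsection*{Summing over representations}

Put $\delta=\min_F\area(F)/4\pi>0$ and fix $b\ge1$. Call a diagram \emph{wide} if $\lambda_1>N-b$ and \emph{tall} if $\lambda_1'>N-b$. Call $\bl$ wide if every $\lambda_F$ is wide.

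\begin{lem}\label{lem:sum}
Uniformly in the trace function $f$ and in $\bl$, we have $W_f(\bl)=O\big(\prod_Fd_F^{-\delta}\big)$. Moreover,
\begin{equation}\label{eq:trunc}
\sum_{\bl}W_f(\bl)=2\sum_{\bl\text{ wide}}W_f(\bl)+O(N^{-b\delta}).
\end{equation}
\end{lem}

\begin{proof}
By (F1), $\nu_e$ counts the ways to pass from $\lambda_F$ to $\lambda_{F'}$ by removing and adding a box $n$ times. Suppose that $\lambda_F$ has $t$ removable boxes. Each of the $2n$ steps changes the number of removable boxes by at most one, and a diagram has one more addable box than it has removable boxes. So $\nu_e\le(t+2n)^{2n}$. Also $d_F\ge t!$, since the $t$ largest entries of a standard tableau can be placed in the removable boxes in any order. Hence $\nu_e=O(d_F^{\delta/|\EE|})$, and the first claim follows from Lemma~\ref{lem:area}.

By this claim and (F3), the terms in which some $\lambda_F$ is neither wide nor tall add up to $O(N^{-b\delta})$. In any other term where both kinds occur, some edge has a wide diagram on one side and a tall one on the other. For large $N$ that edge has $\nu_e=0$, so the term vanishes. Finally, transposing all the diagrams multiplies the integrand of $W_f(\bl)$ by $\prod_F\operatorname{sgn}(x_{\partial F})$. This equals $1$ because every edge has two sides. So the tall terms equal the wide ones.
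\end{proof}

Call $f$ a \emph{counting function} if $f(x)$ is the number of realizations of a fixed labeled graph over the free group on $\EE$. Products of counting functions are counting functions, and $\fix(x_{\partial F}^j)$ is one. A wide $\bl$ is specified by the parts of its diagrams below their first rows, and for these there are finitely many choices, independent of $N$. For each choice, (F2) and Lemma~\ref{lem:free} show that
\begin{equation}\label{eq:rat}
W_f(\bl)\in\mathbb{Q}(N)\quad\text{for large $N$, whenever $f$ is a counting function.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The counting function $f(x)=\fix(x_{c_0}^{\,q})^r$ is also a trace function, with $n=qr$. Indeed, on one edge of $c_0$ let $A_e$ permute the tensor factors of $V$ in $r$ cycles of length $q$, and on the other edges of $c_0$ let $A_e=I$. On all remaining edges let $A_e$ be the projection onto an invariant unit vector of $V$. Using this projection on every edge shows that the constant $1$ is a trace function too.

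Apply \eqref{eq:trunc} with $b\ge1/\delta$. The term in which all the representations are trivial is $\E_x[f]$. In every other wide term some $d_F$ tends to infinity, so the term tends to zero by Lemma~\ref{lem:sum}. It is a rational function by \eqref{eq:rat}, hence it is $O(N^{-1})$. Thus
\[
\sum_{\bl}W_f(\bl)=2\,\E_x[f]+O(N^{-1}),\qquad\text{and likewise}\qquad\sum_{\bl}W_1(\bl)=2+O(N^{-1}).
\]
Since $c_0$ traverses each of its edges once, $x_{c_0}$ is uniform under $\E_x$. So $\E_x[f]=\E[\fix(\sigma^q)^r]$, which is bounded by Lemma~\ref{lem:free}. The theorem now follows from \eqref{eq:W}.
\end{proof}

\section{Labeled graphs over $\Gamma$: the moments of $\fix_\gamma(N)$}\label{sec:product}

Let $\gamma\in\Gamma$ have infinite order. Conjugating $\gamma$ affects none of the theorems, so we may write $\gamma=h_1\cdots h_\ell$ in one of two ways.
\begin{itemize}
\item[(I)] The element $\gamma$ lies in an infinite factor, and $h_1=\dots=h_\ell=\gamma_0$. Here $\gamma_0$ is a generator if the factor is $\Z$, and is as in Section~\ref{sec:surface} if it is a surface group.
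\item[(II)] We have $\ell\ge2$, each $h_j$ is a non-trivial element of a factor, and cyclically consecutive $h_j$ lie in different factors.
\end{itemize}
Let $C$ be the cycle with vertex set $\Z/\ell\Z$, with the arrows $j-1\xrightarrow{h_j}j$ and their reverses. In both cases $C$ is $2$-regular, and the two arrows leaving a vertex have different labels. Realizations of $C$ correspond to fixed points of $\varphi(\gamma)$. So $\E[\fix_\gamma(N)^r]=\E_{C^{\sqcup r}}(N)$, where $C^{\sqcup r}$ is a disjoint union of $r$ copies of $C$.

\begin{prop}\label{prop:moments}
For every $r\ge1$,
\[
\E[\fix_\gamma(N)^r]=\#\{\text{$2$-regular quotients of }C^{\sqcup r}\}+O(N^{-1/m}).
\]
\end{prop}

Case (II) requires the following lemma.

\begin{lem}\label{lem:local}
Let $Y$ be a labeled graph with no isolated vertices over a single factor $G$. Put $w(Y)=\sum_D1/|K_D|\in\frac1m\Z$, the sum being over the components of $Y$.
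\begin{enumerate}
\item We have $w(Y)\le|Y|/2$, with equality if and only if $Y$ is $1$-regular.
\item We have $\emb_Y(N)=O(N^{w(Y)})$.
\item If $Y$ is $1$-regular, then $\emb_Y(N)=N^{|Y|/2}\big(1+O(N^{-1/m})\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A component with one vertex has a loop, so its group is non-trivial. Thus $1/|K_D|\le|D|/2$ for every component $D$. Equality means that either $|D|=2$ and $K_D=1$, or $|D|=1$ and $|K_D|=2$. In the first case $D$ consists of one arrow and its reverse. In the second it is one loop labeled by an involution. These are exactly the connected $1$-regular graphs.

(2) We bound the larger quantity $\E_Y(N)$, using \eqref{eq:comp}. If $G$ is finite, apply Proposition~\ref{prop:finite}. Otherwise $G$ is torsion-free. A trivial $K_D$ then gives a factor $N$. A non-trivial $K_D$ is infinite, and $\fix_{K_D}\le\fix_h$ for any $1\ne h\in K_D$. All moments of $\fix_h$ are bounded, by Lemma~\ref{lem:free} and Theorem~\ref{thm:surface}. Now apply H\"older's inequality.

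(3) All the groups $K_D$ are finite, so $\E_Y(N)=N^{w(Y)}(1+O(N^{-1/m}))$. This is Proposition~\ref{prop:finite} if $G$ is finite, and otherwise every $K_D$ is trivial. A proper quotient $Z$ of $Y$ has $w(Z)\le|Z|/2<|Y|/2=w(Y)$, and so $w(Z)\le w(Y)-1/m$. The claim follows from \eqref{eq:quot} and (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Case (I) is Lemma~\ref{lem:free} together with Theorem~\ref{thm:surface}. In case (II) we apply \eqref{eq:quot}. Let $Z$ be a quotient of $C^{\sqcup r}$, and let $Z_i$ consist of the arrows of $Z$ with labels in $G_i$, together with their endpoints. A given injection $Z\to[N]$ is a realization with probability $\emb_Z(N)/(N)_{|Z|}$. The restrictions of $\varphi$ to the factors are independent and uniform, so
\begin{equation}\label{eq:prod}
\emb_Z(N)=(N)_{|Z|}\prod_{i=1}^k\frac{\emb_{Z_i}(N)}{(N)_{|Z_i|}}.
\end{equation}
By Lemma~\ref{lem:local} this is $O(N^\omega)$, where
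\[
\omega=|Z|-\sum_i|Z_i|+\sum_iw(Z_i)\ \le\ |Z|-\frac12\sum_i|Z_i|\ \le\ 0.
\]
The last inequality holds because each vertex of $Z$ lies in at least two of the $Z_i$. We have $\omega=0$ exactly when all the $Z_i$ are $1$-regular and each vertex lies in just two of them, that is, when $Z$ is $2$-regular. In that case \eqref{eq:prod} and Lemma~\ref{lem:local}(3) give $\emb_Z(N)=1+O(N^{-1/m})$. Otherwise $\omega\le-1/m$, since $\omega\in\frac1m\Z$.
\end{proof}

\section{The limit distribution and the asymptotic expansion}\label{sec:final}

\subsubsection*{The proof of Theorem~\ref{thm:mean}}

Extend the sequence $(h_j)$ periodically to $j\in\Z$, and define $g_j\in\Gamma$ by $g_0=1$ and $g_j=g_{j-1}h_j$. These elements are distinct, and $g_{j+\ell}=\gamma g_j$. Let $L$ be the line with vertices $g_j$, with the arrows $g_{j-1}\xrightarrow{h_j}g_j$ and their reverses. Let $\Delta\le\Gamma$ consist of the elements whose left multiplication preserves the labeled graph $L$. Then $\gamma\in\Delta$ and $C=\langle\gamma\rangle\backslash L$.

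\begin{lem}\label{lem:axis}
If $H\in\HH_\gamma$ and $g\gamma g^{-1}\in H$, then $g\in\Delta$. Consequently $\HH_\gamma=\{H\mid\gamma\in H\le\Delta\}$.
\end{lem}

\begin{proof}
Both $\langle\gamma\rangle$ and $g\langle\gamma\rangle g^{-1}$ have finite index in $H$, so $g\gamma^ag^{-1}=\gamma^b$ for some non-zero integers $a,b$.

In case (I) this forces $g$ to lie in the same factor as $\gamma$. If that factor is a surface group, $g$ also preserves the axis of $\gamma$. In either event $g\in\langle\gamma_0\rangle\le\Delta$.

In case (II), consider the Bass--Serre tree with vertex set $\Gamma\sqcup\bigsqcup_i\Gamma/G_i$, in which $u\in\Gamma$ is adjacent to each $uG_i$. The $g_j$ are the alternate vertices of a line in this tree, along which $\gamma$ translates. This line is the axis of both $\gamma^a$ and $\gamma^b$. So $g$ preserves it, and $g\in\Delta$.

Taking $g\in H$ shows that $H\le\Delta$. Conversely, $\Delta$ acts freely on the vertices of a line, so it embeds in the infinite dihedral group. Each of its infinite subgroups is therefore isomorphic to $\Z$ or to $C_2*C_2$.
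\end{proof}

\begin{lem}\label{lem:bij}
The map $H\mapsto H\backslash L$ is a bijection from $\HH_\gamma$ to the set of $2$-regular quotients of $C$.
\end{lem}

\begin{proof}
If $\gamma\in H\le\Delta$, then $H\backslash L$ is a $2$-regular quotient of $C$. It determines $H$, which is the orbit of the vertex $1$.

Conversely, let $Z$ be a $2$-regular quotient of $C$, and let $p\colon L\to Z$ be the projection. It maps the two arrows leaving $u$ onto the two arrows leaving $p(u)$. So if $p(u)=p(v)$, then the same two labels leave $u$ and $v$, and equal labels lead again to vertices with equal images. By induction along $L$, left multiplication by $vu^{-1}$ preserves $L$ and does not change the value of $p$. The fibers of $p$ are thus the orbits of the group $H=\{g\in\Delta\mid p(gu)=p(u)\text{ for all }u\in L\}$, which contains $\gamma$.
\end{proof}

Theorem~\ref{thm:mean} is now Proposition~\ref{prop:moments} with $r=1$, combined with Lemma~\ref{lem:bij}.\qed

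\subsubsection*{The proof of Theorem~\ref{thm:dist}}

In a $2$-regular quotient of $C^{\sqcup r}$, each copy of $C$ maps onto a whole component. Such a quotient is therefore specified by a partition of the $r$ copies into blocks, and by the following data for each block: a quotient $H\backslash L$ of its first copy, with $H\in\HH_\gamma$, and a label-preserving map $C\to H\backslash L$ for each of its other copies.

A map $C\to H\backslash L$ is determined by the image $Hg$ of the base vertex, and this image satisfies $Hg\gamma=Hg$. Conversely, if a coset $Hg\in H\backslash\Gamma$ satisfies this equation, then $g\in\Delta$ by Lemma~\ref{lem:axis}, and $j\mapsto Hgg_j$ is such a map. If $H$ is conjugate to $H_i$, there are $\alpha_i\beta_i$ such cosets, because $Hg\mapsto g^{-1}Hg$ is $\beta_i$-to-one. By Proposition~\ref{prop:moments},
\[
\lim_{N\to\infty}\E[\fix_\gamma(N)^r]=\sum_{\mathcal{P}\text{ partition of }[r]}\ \prod_{B\in\mathcal{P}}\kappa_{|B|},
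\qquad\text{where}\quad
\kappa_b=\sum_{i=1}^t\alpha_i(\alpha_i\beta_i)^{b-1}=\sum_{i=1}^t\frac{(\alpha_i\beta_i)^b}{\beta_i}.
\]
The $\kappa_b$ are the cumulants of $\sum_i\alpha_i\beta_iP_i$, so the limits are its moments. This variable has a finite moment generating function, and the method of moments \cite[Thms.~30.1 and~30.2]{Bil} completes the proof.\qed

\subsubsection*{The proof of Theorem~\ref{thm:exp}}

Say that a function of $N$ is \emph{expandable} if it has an asymptotic expansion to all orders in descending powers of $N^{1/m}$, with rational coefficients. Expandable functions form a ring that contains $\mathbb{Q}(N)$.

It suffices to show that $\E_Y(N)$ is expandable for every labeled graph $Y$ over a single factor $G$. Indeed, $\emb_Y(N)$ is then expandable by \eqref{eq:quot} and induction on $|Y|$. For $\gamma$ in case (II) we conclude by \eqref{eq:quot} and \eqref{eq:prod}. Any other $\gamma\ne1$ is conjugate into a factor, and we take $Y$ to be a loop. The expansion has no power above $N^1$, since $\fix_\gamma(N)\le N$.

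If $G=\Z$, apply Lemma~\ref{lem:free}.

If $G$ is a surface group, take any geodesic graph as in Section~\ref{sec:surface}. Write the labels of $Y$ as closed edge paths, and subdivide $Y$ accordingly. This gives a counting function $f$ with $\E_Y(N)=\E_x[f\mid x\text{ flat}]$. If the subdivided graph has $a$ vertices, then $f$ is a sum of $N^a$ products of entries of the permutation matrices of the $x_e$. For a fixed large $n$, each product has the form $\prod_eu_e^{\top}\rho_V(x_e)u_e'$ with unit vectors $u_e,u_e'\in V$. (Fill unused tensor factors with the invariant unit vector of $\R^N$.) This is a trace function: take $A_e=u_e'u_{e^+}^{\top}$, where $e^+$ follows $e$ on its geodesic. By \eqref{eq:trunc} and \eqref{eq:rat}, the numerator and the denominator in \eqref{eq:W} are rational functions up to an error $O(N^{a-b\delta})$. Since $b$ is arbitrary and the denominator tends to $2$, the ratio is expandable.

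If $G$ is finite of order $\mu$, then $\E_Y(N)$ is a fixed sum of terms $R_n(N)$, by \eqref{eq:comp} and the proof of Proposition~\ref{prop:finite}. By \eqref{eq:R} it is enough to treat $R_1(N)$. M\"uller \cite[Thm.~6]{Mul} proved that $|\Hom(G,S_N)|/|\Hom(G,S_{N-1})|$ has a full asymptotic expansion in descending powers of $t=N^{1/\mu}$, with leading term $N^{1-1/\mu}$. Hence $R_1(N)$ has an expansion $t(1+q_1t^{-1}+q_2t^{-2}+\cdots)$. Substitute it in \eqref{eq:stab}, using \eqref{eq:R}, and compare the coefficients of $t^{\mu-j}$. This expresses $\mu q_j$ as a polynomial over $\mathbb{Q}$ in $q_1,\dots,q_{j-1}$. So all the $q_j$ are rational.\qed

\section{Open questions}

Puder and Zimhoni conjecture that the leading term of $\E[\fix_\gamma(N)]-1$ is governed by the subgroups of largest Euler characteristic that contain $\langle\gamma\rangle$, but not as a free factor \cite[Conj.~7.1]{PZ}. Lemma~\ref{lem:area} already produces Euler characteristics. If the faces in a subsurface $S$ with geodesic boundary carry the diagram $(N-1,1)$ and the others carry $(N)$, the corresponding term is $O(N^{\chi(S)})$. Can the terms of largest order be identified in general, and does this prove the conjecture for surface groups?

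\end{document}
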